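\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Per}{\operatorname{Per}}
\begin{document}

\title{Arithmetical Rings and Multiplication Rings among Leavitt Path Algebras and Steinberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rangaswamy proved that Leavitt path algebras over fields are arithmetical rings and multiplication rings. Here necessary and sufficient conditions are obtained for each of these properties over an arbitrary unital ring $R$, commutative or not, and for a class of Steinberg algebras containing all Leavitt path algebras and all Kumjian--Pask algebras of finitely aligned higher-rank graphs. If a graph $E$ fails Condition (K), then $L_R(E)$ is arithmetical exactly when the bimodule $R$ has no repeated simple factor and its simple factors have commutative endomorphism rings. It is a multiplication ring exactly when $R$ is a finite product of simple rings. Over a field, a Kumjian--Pask algebra is arithmetical exactly when its essential isotropy groups are cyclic, and it is a multiplication ring exactly when a further finiteness condition holds. The groupoids considered have essentially central isotropy. Examples show that, without this hypothesis, the reduction to essential isotropy groups fails in both directions.
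\end{abstract}

\section{Introduction}

A ring is \textit{arithmetical} if its two-sided ideals form a distributive lattice. It is a \textit{multiplication ring} if every inclusion $I\subseteq J$ of ideals comes from a factorization $I=JQ$. Rangaswamy \cite[Section 4]{R} proved that $L_K(E)$ has both properties, for every graph $E$ and every field $K$. The resulting ideal theory was developed further, over fields, in \cite{EKKRR} and \cite{AMR}. The work closest to ours is that of Rigby and van den Hove \cite{RH}. For a commutative ring $R$, they described the ideals of Steinberg algebras and of $L_R(E)$, showed that the ideals of $L_R(E)$ commute, and gave sufficient conditions for $L_R(E)$ to be arithmetical. Some conditions are certainly needed once the coefficients or the graphs are generalized. Neither the Leavitt path algebra $\Z[t^{\pm1}]$ nor the Kumjian--Pask algebra $K[t_1^{\pm1},t_2^{\pm1}]$ is arithmetical.

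The purpose of this paper is to find the exact conditions for both properties. We allow any unital ring $R$. Say that $R$ satisfies \textit{Condition (M)} if no simple bimodule appears twice as a factor in a chain of ideals of $R$, and every simple bimodule that appears has a commutative endomorphism ring. This holds if $R$ is \textit{fully idempotent}, that is, if every ideal equals its square. For commutative rings it means von Neumann regularity, but it also holds for triangular matrix rings over fields. We show (Theorem \ref{lpa}) that $L_R(E)$ is arithmetical if and only if either $R$ satisfies (M), or $R$ is arithmetical and $E$ satisfies Condition (K). We also show that $L_R(E)$ is a multiplication ring in exactly three cases:
\begin{itemize}
\item $R$ is a finite product of simple rings;
\item $R$ is fully idempotent and $E$ satisfies Condition (K);
\item $R$ is a multiplication ring and, over a field, the Leavitt path algebra of $E$ is a direct sum of simple rings.
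\end{itemize}
Taking $R$ to be a field gives back both theorems of Rangaswamy.

These results are special cases of theorems on the Steinberg algebra $A_R(G)$ of a Hausdorff ample groupoid $G$ whose essential isotropy groups $H_x$ are central, in a sense modelled on that of Christensen and Neshveyev \cite{CN}. We prove that $A_R(G)$ is arithmetical if and only if every group ring $R[H_x]$ is. When the $H_x$ are torsion-free, as they are for all graphs and higher-rank graphs, we list all pairs $(R,G)$ for which $A_R(G)$ is arithmetical (Theorem \ref{arith}) and all pairs for which it is a multiplication ring (Theorem \ref{mult}). The second property is not determined by the rings $R[H_x]$. It involves a finiteness condition on orbit closures, which holds for every graph but can fail for a finite $2$-graph. Theorem \ref{kp} expresses both criteria in terms of the paths of a higher-rank graph.

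Finally, we show that centrality cannot be omitted. For every $k$, there is a Steinberg algebra over $\C$ that is a multiplication ring although $H_x=\Z^k$ for all $x$. There is also one that is not arithmetical although every $\C[H_x]$ is von Neumann regular.

\section{Preliminaries}

For background on Steinberg algebras and graph groupoids we refer to \cite{St} and \cite{Ri}. Throughout, $R$ is a non-zero associative ring with identity, $K$ is a field, and ideals are two-sided. We begin with two well-known lemmas.

\begin{lemma}\label{impl}
A fully idempotent ring is a multiplication ring, and a multiplication ring is arithmetical.
\end{lemma}

\begin{proof}
If $I=I^2$ and $I\subseteq J$, then $I=JI$. If $I\cap(J+J')=(J+J')Q$, then $JQ\subseteq I\cap J$ and $J'Q\subseteq I\cap J'$, which gives the distributive law.
\end{proof}

\begin{lemma}\label{simple}
(i) Let $S$ be a simple module with endomorphism ring $D$ and let $\Omega$ be a set. Then $N\mapsto\operatorname{Hom}(S,N)$ is a lattice isomorphism from the submodules of $S^{(\Omega)}$ onto the $D$-subspaces of $\operatorname{Hom}(S,S^{(\Omega)})=D^{(\Omega)}$.

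(ii) Let $R$ be simple with centre $K$, and let $P$ be a $K$-algebra with local units. Then $\fa\mapsto R\otimes_K\fa$ is a product-preserving lattice isomorphism from the ideals of $P$ onto those of $R\otimes_KP$.
\end{lemma}

Part (i) is the usual description of an isotypic semisimple module, and (ii) follows on applying it to the simple bimodule $R$.

From now on $G$ is a Hausdorff ample groupoid, with unit space $X$ and range and source maps $r,s$. The word \textit{bisection} always means a compact open bisection. The \textit{Steinberg algebra} $A=A_R(G)$ consists of the locally constant, compactly supported functions $G\to R$, with the product
\[
(ff')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta).
\]
It is spanned over $R$ by the characteristic functions $1_B$ of bisections, and $1_B1_{B'}=1_{BB'}$. The functions $1_U$, with $U\subseteq X$ compact open, are local units. We have $A_R(G)=R\otimes_\Z A_\Z(G)$, and $A_R(G)=R\otimes_KA_K(G)$ if $R$ is a $K$-algebra.

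For $x\in X$, let $G(x)$ be the isotropy group, $[x]$ the orbit, and $Y_x$ the closure of $[x]$. A union of orbits is called \textit{invariant}; for such a set $Y$ we put $G_Y=s^{-1}(Y)$. If $B$ is a bisection and $y\in s(B)$, then $By$ denotes the arrow of $B$ with source $y$. We say that $B$ \textit{fixes} $y$ if $r(By)=y$, and that it \textit{moves} $y$ otherwise. We call $B$ \textit{trivial on} an invariant set $Y$ if it fixes every point of $Y\cap s(B)$. The moved points form an open set, so $B$ is trivial on $[x]$ if and only if it is trivial on $Y_x$. The \textit{essential isotropy group} at $x$ is
\[
H_x=\{\gamma\in G(x):\gamma\text{ lies in a bisection that is trivial on }Y_x\}.
\]
It satisfies $gH_xg^{-1}=H_{r(g)}$ whenever $s(g)=x$. All the $H_x$ are trivial precisely when $G$ is strongly effective.

\medskip
\noindent\textbf{Condition (C).} For every orbit closure $Y$ there are a discrete group $\Gamma$ and a continuous homomorphism $c:G_Y\to\Gamma$ which maps $H_y$ injectively into the centre of $\Gamma$ for every $y$ with $Y_y=Y$.
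\medskip

When $c$ is the restriction of a single grading of $G$, this is the \textit{essentially central isotropy} of \cite{CN}. Condition (C) holds if $G$ is strongly effective. It also holds if some continuous homomorphism from $G$ to a discrete abelian group is injective on every $G(x)$. So it covers the groupoids of graphs, of higher-rank graphs, of commuting local homeomorphisms and of partial actions of abelian groups.

\section{Some Properties of the Ideals in Steinberg Algebras}

In this section we compare the ideals of $A$ with those of the group rings $R[H_x]$. We first pass to $R[G(x)]$. For commutative $R$ this step is due to Rigby and van den Hove \cite[Sections 3 and 4]{RH}, following the work on induced ideals in \cite{DE} and \cite{D}. We include a proof because our coefficients need not commute.

For $f\in A$ and arrows $g,h$ with source $x$, put
\[
f_{g,h}=\sum_{\gamma\in G(x)}f(g\gamma h^{-1})\gamma\in R[G(x)],\qquad f_x=f_{x,x}.
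\]
The map $f\mapsto f_x$ is onto $R[G(x)]$. Let $B\ni g$ and $B'\ni h$ be bisections, and let $T\ni x$ consist of one arrow from $x$ to each point of $[x]$. The definition of the product gives
\begin{equation}\label{matrix}
f_{g,h}=(1_{B^{-1}}f1_{B'})_x,\qquad (ff')_{g,h}=\sum_{k\in T}f_{g,k}f'_{k,h}.
\end{equation}
The \textit{fibre} of an ideal $I$ at $x$ is $I_x=\{f_x:f\in I\}$.

\begin{lemma}\label{fibre}
Let $I,J$ be ideals of $A$.

(i) $I_x$ is an ideal of $R[G(x)]$ containing $f_{g,h}$ for all $f\in I$. Moreover, $gI_xg^{-1}=I_{r(g)}$ whenever $s(g)=x$.

(ii) If $f\in A$ and $f_x\in I_x$, then $1_Uf1_U\in I$ for all sufficiently small compact open neighbourhoods $U$ of $x$.

(iii) The map $I\mapsto I_x$ preserves arbitrary sums, finite intersections and products.

(iv) If $I_x\subseteq J_x$ for all $x$, then $I\subseteq J$.
\end{lemma}

\begin{proof}
We use two observations. First, if $f$ vanishes on the arrows from $x$ to $y$, then $1_Vf1_U=0$ for all small neighbourhoods $U$ of $x$ and $V$ of $y$. This is because $(r,s)(\operatorname{supp}f)$ is compact and omits $(y,x)$. Secondly, $(f1_Uf')_x=f_xf'_x$ for all small $U\ni x$, because $\operatorname{supp}f'$ contains only finitely many arrows with source $x$.

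(i) The second observation shows that $I_x$ is an ideal. The rest follows from (\ref{matrix}) and the equality $f_{g,g}=g^{-1}f_{r(g)}g$.

(ii) Choose $f'\in I$ with $f'_x=f_x$ and apply the first observation to $f-f'$.

(iii) Sums are clear, and intersections follow from (ii). The second observation gives $I_xJ_x\subseteq(IJ)_x$. The reverse inclusion follows from (\ref{matrix}) and (i).

(iv) Let $f\in I$. We claim that any two units $x,y$ have compact open neighbourhoods $U,V$ with $1_Vf1_U\in J$. If $y\notin[x]$, this is the first observation. Otherwise, let $B$ be a bisection containing an arrow from $x$ to $y$. Since $(1_{B^{-1}}f)_x\in J_x$, part (ii) gives a neighbourhood $U\subseteq s(B)$ of $x$ with $1_U1_{B^{-1}}f1_U\in J$. Multiplying on the left by $1_B$ proves the claim, with $V=r(BU)$.

Now write $f=1_Wf1_W$ with $W$ compact open, and cover $W\times W$ by finitely many of these sets $V\times U$. Partition $W$ into finitely many compact open sets $W_i$ so that each $W_i\times W_j$ lies in one member of the cover. Then $f=\sum_{i,j}1_{W_i}f1_{W_j}\in J$.
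\end{proof}

Three kinds of ideals will be needed. For an open invariant set $U$, the functions supported in $G_U$ form an ideal $A_U$. Its fibre is $R[G(x)]$ for $x\in U$, and $0$ for $x\notin U$. For an ideal $\fa$ of $R$, the functions with values in $\fa$ form an ideal $\fa A$, with fibres $\fa[G(x)]$. Finally, for an ideal $\fa$ of $R[G(x)]$, formula (\ref{matrix}) shows that
\[
\Ind_x(\fa)=\{f\in A:f_{g,h}\in\fa\text{ for all }g,h\text{ with source }x\}
\]
is an ideal. Its fibre at $x$ is contained in $\fa$.

We now pass to the essential isotropy, and write
\[
I^x=I_x\cap R[H_x].
\]
The next proposition is an algebraic counterpart of the way essential isotropy governs the primitive ideals of groupoid $C^*$-algebras in \cite{SW} and \cite{CN}.

\begin{proposition}\label{control}
Suppose $G$ satisfies (C), and let $x\in X$.

(i) $I_x=I^xR[G(x)]$ for every ideal $I$ of $A$.

(ii) The map $I\mapsto I^x$ is onto the set of ideals of $R[H_x]$. It preserves arbitrary sums, finite intersections and products.

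(iii) If $Y_y=Y_x$, there is an isomorphism $H_x\to H_y$ that carries $I^x$ onto $I^y$ for every $I$.
\end{proposition}

\begin{proof}
Let $Y=Y_x$ and let $c$ be as in (C). We choose a bisection $B_\gamma\ni\gamma$ for each $\gamma\in G(x)$, with $c$ constant on $B_\gamma\cap G_Y$, as follows.

If $\gamma\in H_x$, we take $B_\gamma$ trivial on $Y$. Let $g$ be an arrow from $x$ to a point $y\in s(B_\gamma)$. Then $B_\gamma y$ and $g\gamma g^{-1}$ both lie in $H_y$, and $c$ maps both to the central element $c(\gamma)$. Hence
\begin{equation}\label{adapt}
B_\gamma y=g\gamma g^{-1}.
\end{equation}
The case $y=x$ shows that $H_x$ is central in $G(x)$.

If $\gamma\notin H_x$, there is at most one $\eta\in H_x$ with $c(\eta)=c(\gamma)$. If there is one, we use the Hausdorff property to arrange that $B_\gamma\cap B_\eta=\emptyset$ and $s(B_\gamma)\subseteq s(B_\eta)$. We claim that the closed set of points of $Y$ fixed by $B_\gamma$ has empty interior in $Y$. Otherwise its interior contains a point $y=r(g)$ with $s(g)=x$. Then $B_\gamma y\in H_y$, so $B_\gamma y=g\eta g^{-1}$ for some $\eta\in H_x$, and $c(\eta)=c(\gamma)$. By (\ref{adapt}) this arrow lies in $B_\eta$, a contradiction.

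(i) Let $\alpha=\sum a_\gamma\gamma\in I_x$ and put $f=\sum a_\gamma1_{B_\gamma}$, both sums being over the support of $\alpha$. By Lemma \ref{fibre}(ii), $1_Uf1_U\in I$ for some neighbourhood $U$ of $x$ contained in all these $s(B_\gamma)$. By the claim, the points of $U\cap Y$ moved by each of the finitely many $B_\gamma$ with $a_\gamma\ne0$ and $\gamma\notin H_x$ form a non-empty open subset of $Y$. This subset contains a point $r(g)$ with $s(g)=x$. By (\ref{adapt}) and Lemma \ref{fibre}(i),
\[
\sum_{\gamma\in H_x}a_\gamma\gamma=(1_Uf1_U)_{g,g}\in I^x.
\]
Applying this to $\alpha\delta^{-1}$, where $\delta$ runs through coset representatives of $H_x$ in $G(x)$, gives $\alpha\in I^xR[G(x)]$.

(ii) The ring $R[G(x)]$ is free over $R[H_x]$, with a basis that centralizes $R[H_x]$. So $\fa\mapsto\fa R[G(x)]$ is an injective map on ideals that preserves the three operations. By (i) and Lemma \ref{fibre}(iii), $I\mapsto I^x$ preserves them too.

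Given an ideal $\fa$ of $R[H_x]$, let $I=\Ind_x(\fa R[G(x)])$, so that $I^x\subseteq\fa$. For $\alpha=\sum a_\gamma\gamma\in\fa$, shrink the relevant $B_\gamma$ to have a common source $U\ni x$, and put $f=\sum a_\gamma1_{B_\gamma}$. By (\ref{adapt}), $f_{g,h}=\alpha g^{-1}h$ if $r(g)=r(h)\in U$, and $f_{g,h}=0$ otherwise. Thus $f\in I$, and $\alpha=f_x\in I^x$.

(iii) Extend $c$ linearly to group rings. For $\alpha\in I^x$, take $f$ and $U$ as in (i), and pick $z\in U\cap[y]$. The bisections occurring in $f$ are trivial on $Y=Y_z$, so $f_z\in I^z$ and $c(f_z)=c(\alpha)$. Also $c(I^z)=c(I^y)$, by Lemma \ref{fibre}(i) and centrality. Hence $c(I^x)\subseteq c(I^y)$, and equality holds by symmetry. The case $I=A$ gives $c(H_x)=c(H_y)$, so $c$ induces the required isomorphism.
\end{proof}

By Lemma \ref{fibre}(iv) and Proposition \ref{control}, the maps $I\mapsto I^x$ preserve the three operations, each is surjective, and together they separate ideals. This proves the following.

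\begin{theorem}\label{identities}
Suppose $G$ satisfies (C). An identity formed from sums, intersections and products holds for the ideals of $A_R(G)$ if and only if it holds for the ideals of $R[H_x]$ for every $x\in X$.
\end{theorem}

\section{Steinberg Algebras as Arithmetical Rings}

To make Theorem \ref{identities} explicit for the distributive law, we determine when the group ring $R[H]$ of a torsion-free abelian group is arithmetical. For commutative $R$ the answer is classical (see \cite{GP}, \cite{HS}): if $H$ is non-trivial, it must have rank one and $R$ must be von Neumann regular. In general, regularity has to be replaced by a condition on bimodules.

A \textit{chief factor} of $R$ is a simple $R$-bimodule $\fb/\fa$, where $\fa\subset\fb$ are ideals of $R$. \textbf{Condition (M)} consists of the following two requirements.
\begin{itemize}
\item[(M1)] Two chief factors $\fb/\fa$ and $\fb'/\fa'$ with $\fb\subseteq\fa'$ are never isomorphic.
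\item[(M2)] The bimodule endomorphisms of any chief factor commute.
\end{itemize}

\begin{lemma}\label{M}
Every fully idempotent ring $R$ satisfies (M). A commutative ring $R$ satisfies (M) if and only if it is von Neumann regular.
\end{lemma}

\begin{proof}
Let $R$ be fully idempotent. In the situation of (M1), $\fb$ annihilates $\fb'/\fa'$ but not $\fb/\fa$. Next, a chief factor $S$ is a ring with $S^2=S$, and endomorphisms $\varphi,\psi$ of the bimodule $S$ satisfy $\varphi\psi(uv)=\varphi(u)\psi(v)=\psi\varphi(uv)$. This gives (M2).

Regular rings are fully idempotent. If $R$ is commutative and not regular, take $a\notin a^2R$ and a maximal ideal $\fm\supseteq\{u:ua\in a^2R\}$. Then $a\in\fm$. Also $a\notin a\fm$, since $\fm$ contains the annihilator of $a$. So $aR/a\fm\cong R/\fm$, and (M1) fails.
\end{proof}

\begin{proposition}\label{groupring}
Let $H$ be a non-trivial torsion-free abelian group. Then $R[H]$ is arithmetical if and only if $H$ has rank one and $R$ satisfies (M).
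\end{proposition}

\begin{proof}
Suppose $R[H]$ is arithmetical. Then so is $R[H']$ for every subgroup $H'$, since extension of ideals is a lattice embedding. We use the familiar obstruction to distributivity (see \cite{Ste}): an arithmetical ring has no ideals $I\subset J$ with $J/I\cong S\oplus S$ for a non-zero bimodule $S$. Indeed, the two summands and the diagonal would violate the distributive law.

The augmentation ideal $\Delta$ of $R[\Z^2]$ satisfies $\Delta/\Delta^2\cong R\oplus R$, with $\Z^2$ acting trivially. So $H$ has rank one, and $R[t^{\pm1}]$ is arithmetical.

Suppose $\fb/\fa\cong\fb'/\fa'\cong S$ violate (M1). In the ring $R[t^{\pm1}]/(t-1)^2=R\oplus R\epsilon$, where $\epsilon=t-1$, consider the ideals
\[
I=\fa+\fa'\epsilon,\qquad J=\fb+\fb'\epsilon.
\]
Since $\fb\subseteq\fa'$, we have $\epsilon J\subseteq I$. So $J/I\cong S\oplus S$ with $t$ acting trivially, a contradiction.

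Suppose a chief factor $S=\fb/\fa$ violates (M2). By Schur's lemma it has automorphisms $d,u$ with $d'=udu^{-1}\neq d$. Let $S_d$ be the $R[t^{\pm1}]$-bimodule obtained by letting $t$ act on both sides of $S$ as $d$. Then $u$ is an isomorphism $S_d\to S_{d'}$ of simple bimodules. Evaluating $t$ at $d$ and at $d'$ gives epimorphisms from $S[t^{\pm1}]=\fb[t^{\pm1}]/\fa[t^{\pm1}]$ onto $S_d$ and $S_{d'}$. Their kernels differ, as is shown by $vt-d(v)$ for any $v$ with $d(v)\ne d'(v)$. Hence $S[t^{\pm1}]$ maps onto $S_d\oplus S_{d'}$, again a contradiction.

Conversely, suppose $H$ has rank one and $R$ satisfies (M). Say that a simple $R$-bimodule $S$ \textit{occurs} in a bimodule if it is isomorphic to a subquotient of it. The bimodules in which $S$ does not occur are closed under subquotients and extensions. They are also closed under arbitrary direct sums, since a simple subquotient is an image of a cyclic sub-bimodule.

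Fix a chief factor $S=\fb/\fa$. By (M1), $S$ occurs neither in $\fa[H]$ nor in $(R/\fb)[H]$. For an $R$-sub-bimodule $N$ of $R[H]$, put
\[
N_S=\big((N\cap\fb[H])+\fa[H]\big)/\fa[H]\subseteq S[H].
\]
If $N\subseteq N'$, consider the chain
\[
N\subseteq N+(N'\cap\fa[H])\subseteq N+(N'\cap\fb[H])\subseteq N'.
\]
The bimodule $S$ occurs in neither of the outer factors. By the Zassenhaus lemma the middle factor is isomorphic to $N'_S/N_S$, which is a direct sum of copies of $S$. Therefore
\begin{equation}\label{occur}
N_S=N'_S\iff S\text{ does not occur in }N'/N.
\end{equation}

We claim that $I\mapsto I_S$ preserves sums and intersections. Write $I^-=I\cap\fb[H]$ and $I^+=I+\fa[H]$, so that $S$ occurs in neither $I/I^-$ nor $I^+/I$. Now $(I+J)/(I^-+J^-)$ is an image of $I/I^-\oplus J/J^-$, and $(I^+\cap J^+)/(I\cap J)$ embeds in $I^+/I\oplus J^+/J$. By (\ref{occur}),
\[
(I+J)_S=(I^-+J^-)_S=I_S+J_S,\qquad (I\cap J)_S=(I^+\cap J^+)_S=I_S\cap J_S.
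\]

If $I$ is an ideal of $R[H]$, then $I_S$ is stable under $H$. By (M2), the endomorphism ring $D$ of $S$ is a field. So Lemma \ref{simple}(i) identifies the lattice of $H$-stable sub-bimodules of $S[H]$ with the lattice of ideals of $D[H]$. As $H$ is locally cyclic, $D[H]$ is a directed union of principal ideal domains. It is thus a B\'ezout domain, and its ideal lattice is distributive.

Finally, let $I,J,J'$ be ideals of $R[H]$, and put
\[
N=(I\cap J)+(I\cap J')\subseteq N'=I\cap(J+J').
\]
We have shown that $N_S=N'_S$ for every chief factor $S$, so no chief factor occurs in $N'/N$. But a non-zero subquotient of $R[H]$ has a simple subquotient, and this occurs in $R$ because $R[H]$ is a direct sum of copies of $R$. Hence $N=N'$.
\end{proof}

In particular, a ring satisfying (M) is arithmetical, being an image of $R[t^{\pm1}]$. Combining Theorem \ref{identities} with Proposition \ref{groupring}, we obtain the main theorem of this section.

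\begin{theorem}\label{arith}
Let $G$ be a Hausdorff ample groupoid satisfying (C). Then $A_R(G)$ is arithmetical if and only if every $R[H_x]$ is arithmetical. If the groups $H_x$ are torsion-free, this happens if and only if one of the following holds:

(a) every $H_x$ is trivial and $R$ is arithmetical;

(b) every $H_x$ has rank at most one and $R$ satisfies (M).
\end{theorem}

\section{Steinberg Algebras as Multiplication Rings}

Being a multiplication ring is not an identity: the cofactors found in the various rings $R[H_x]$ have to fit together into one ideal of $A$. In this section we determine when they do. We start with group rings; compare \cite{An} for commutative polynomial rings.

\begin{lemma}\label{multgroup}
Let $H$ be a non-trivial torsion-free abelian group. If $R[H]$ is a multiplication ring, then $H\cong\Z$ and $R$ is a finite product of simple rings.
\end{lemma}

\begin{proof}
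By Lemma \ref{impl} and Proposition \ref{groupring}, $H$ has rank one. Let $K$ be the centre of a simple image of $R$. Images of multiplication rings are multiplication rings, so $K[H]$ is one, by Lemma \ref{simple}(ii). Every non-zero ideal of this domain divides a non-zero principal ideal, so it is invertible and hence finitely generated. Thus $K[H]$ is noetherian, $H$ is finitely generated, and $H\cong\Z$.

Let $\varepsilon:R[H]\to R$ be the augmentation and let $\Delta$ be its kernel. Given an ideal $\fa$ of $R$, write
\[
\Delta=(\Delta+\fa[H])Q
\]
and put $\fc=\varepsilon(Q)$. Applying $\varepsilon$ gives $\fa\fc=0$. Now reduce the coefficients to $\bar R=R/(\fa+\fc)$. Then $\bar Q\subseteq\bar\Delta$, so $\bar\Delta=\bar\Delta^2$. Since $\bar\Delta/\bar\Delta^2\cong\bar R$, we get $\fa+\fc=R$.

It follows that $\fa=\fa(\fa+\fc)=\fa^2$, so $R$ is fully idempotent. Hence $\fa\cap\fc=(\fa\cap\fc)^2\subseteq\fa\fc=0$, and every ideal of $R$ is a direct summand. As $R$ has an identity, it is a finite direct sum of minimal ideals, and these are simple rings.
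\end{proof}

For a bisection $B$, let $\Y(B)$ be the set of orbit closures which meet $s(B)$ and on which $B$ is trivial. By an \textit{antichain} we mean a family of sets none of which contains another.

\medskip
\noindent\textbf{Condition (F).} For every bisection $B$ disjoint from $X$, the set $\Y(B)$ is a finite antichain.

\begin{proposition}\label{field}
Suppose $G$ satisfies (C) and every $H_x$ is trivial or infinite cyclic. Then $A=A_K(G)$ is a multiplication ring if and only if $G$ satisfies (F).
\end{proposition}

\begin{proof}
Suppose $A$ is a multiplication ring, and let $B$ be a bisection disjoint from $X$. Let $Z$ be the set of units $z$ such that $B$ is trivial on $[z]$. It is closed and invariant, since its complement is the union of the orbits meeting the open set of points moved by $B$. The members of $\Y(B)$ are the sets $Y_x$ with $x\in Z\cap s(B)$. Put
\[
I=\bigcap_{z\in Z}\Ind_z(\Delta_z),
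\]
where $\Delta_z$ is the augmentation ideal of $K[G(z)]$. Then $I_z$ is proper for all $z\in Z$. The function $f=1_B-1_{s(B)}$ belongs to $I$, because its values on the arrows from any given point of $Z$ to any given point add up to zero.

Fix $x\in Z\cap s(B)$. Since $f_x=Bx-1\neq0$, Proposition \ref{control}(i) shows that $I^x\ne0$. Let $U=X\setminus Y_x$, and write
\[
I=(I+A_U)Q.
\]
At $x$ this reads $I^x=I^xQ^x$. As $K[H_x]$ is a principal ideal domain, $Q^x=K[H_x]$. By Lemma \ref{fibre}(ii), $1_{V_x}\in Q$ for some compact open neighbourhood $V_x$ of $x$. At a point $y\in V_x\cap U$ both factors have fibre $K[G(y)]$, so $I_y=K[G(y)]$ and $y\notin Z$. Thus
\begin{equation}\label{isolated}
Z\cap V_x\subseteq Y_x.
\end{equation}
If $x,x'\in Z\cap s(B)$ and $Y_x\subseteq Y_{x'}$, then $V_x$ meets $[x']$, and (\ref{isolated}) gives $Y_{x'}\subseteq Y_x$. So $\Y(B)$ is an antichain. Finitely many sets $V_{x_i}$ cover the compact set $Z\cap s(B)$. By (\ref{isolated}), every member of $\Y(B)$ is contained in some $Y_{x_i}$, and so equals it. This proves (F).

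Conversely, assume (F), and let $I\subseteq J$ be ideals of $A$. It is enough to find, for each $x\in X$, an ideal $Q$ such that
\begin{equation}\label{goal}
JQ\subseteq I\quad\text{and}\quad(JQ)^x=I^x.
\end{equation}
For then the sum $Q'$ of these ideals satisfies $JQ'=I$, as the two sides have the same fibres. If $I^x$ is $0$ or $K[H_x]$, we may take $Q=I$. Otherwise $H_x=\langle\gamma\rangle$ is infinite cyclic, and $I^x$ is generated by $p(\gamma)$ for a polynomial $p=1+p_1t+\dots+p_dt^d$ with $d\geq1$.

\medskip
\noindent\textbf{Claim}: There is an open neighbourhood $V$ of $x$ such that every $y\in V$ satisfies $Y_y=Y_x$ or $I_y=K[G(y)]$.

\medskip
\noindent\textbf{Proof of the claim}: Let $W\ni\gamma$ be a bisection trivial on $Y_x$. Put $m=d!$ and
\[
f=1_{s(W)}+\sum_{n=1}^dp_n1_{W^n},
\]
so that $f_x=p(\gamma)$. Choose a compact open neighbourhood $V_0\subseteq s(W^m)$ of $x$ such that $1_{V_0}f1_{V_0}\in I$ and $B=W^mV_0$ is disjoint from $X$. The latter is possible because $X$ is closed in $G$ and $\gamma^m\notin X$. Then $Y_x\in\Y(B)$. By (F), the other members of $\Y(B)$ are finitely many closed sets, none of which contains $x$. Remove them from $V_0$ to obtain $V$.

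If $y\in V$ and $Y_y\neq Y_x$, then $Y_y\notin\Y(B)$, so $B$ moves some $z\in[y]\cap V_0$. For $1\le n\le d$ the bisection $W^n$ also moves $z$, since $n$ divides $m$. Hence $1=f_z\in I_z$, and so $I_y=K[G(y)]$. This proves the claim.
\medskip

Since $K[H_x]$ is a principal ideal domain, Proposition \ref{control}(ii) provides an ideal $Q_0$ with $J^xQ_0^x=I^x$. Let $U$ be the union of the orbits meeting $V$, and put $Q=Q_0\cap A_U$. Then $(JQ)^x=I^x$. To see that $JQ\subseteq I$, compare fibres at an arbitrary $y$. If $y\notin U$, then $Q_y=0$. If $Y_y=Y_x$, then $(JQ)^y=I^y$, by Proposition \ref{control}(iii). In the remaining case $I_y=K[G(y)]$, by the claim. This establishes (\ref{goal}).
\end{proof}

We can now treat arbitrary coefficients.

\begin{theorem}\label{mult}
Let $G$ be a Hausdorff ample groupoid satisfying (C), with every $H_x$ torsion-free. Then $A_R(G)$ is a multiplication ring if and only if one of the following holds:

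(a) every $H_x$ is trivial and $R$ is fully idempotent;

(b) every $H_x$ is trivial, every open invariant subset of $X$ is closed, and $R$ is a multiplication ring;

(c) every $H_x$ is cyclic, $G$ satisfies (F), and $R$ is a finite product of simple rings.
\end{theorem}

\begin{proof}
First suppose that every $H_x$ is cyclic and that $R=R_1\times\dots\times R_n$, where $R_i$ is simple with centre $K_i$. Then $A=\prod_iR_i\otimes_{K_i}A_{K_i}(G)$. By Lemma \ref{simple}(ii) and Proposition \ref{field}, $A$ is a multiplication ring if and only if (F) holds. In particular, (c) is sufficient.

In case (a), $A$ is fully idempotent by Theorem \ref{identities}, and Lemma \ref{impl} applies.

In case (b), every orbit closure is open. If $y\in Y_x$, the open set $Y_y$ meets $[x]$, so $Y_y=Y_x$. Thus the orbit closures partition $X$. Let $I\subseteq J$ be ideals of $A$. By Proposition \ref{control}(iii), the ideals $I^y$ and $J^y$ of $R$ are constant as $y$ runs through an orbit closure $Y$. Choose an ideal $\fc_Y$ of $R$ with $I^y=J^y\fc_Y$ for $y\in Y$. Then $Q=\sum_Y(\fc_YA\cap A_Y)$ satisfies $I=JQ$.

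Conversely, suppose $A$ is a multiplication ring. By Proposition \ref{control}(ii), any inclusion of ideals of $R[H_x]$ has the form $(I\cap J)^x\subseteq J^x$. So every $R[H_x]$ is a multiplication ring. If some $H_x$ is non-trivial, Lemma \ref{multgroup} and the first paragraph give (c).

Suppose then that every $H_x$ is trivial and that (a) fails. Thus $R$ is a multiplication ring with an ideal $\fa\ne\fa^2$. Let $U$ be open and invariant, and write $\fa A=(\fa A+A_U)Q$. Then $Q^y=\fa$ for $y\in U$, while $\fa=\fa Q^x$ for $x\notin U$. Assume that some $x\notin U$ lies in the closure of $U$. If $a\in Q^x$, then $a1_V\in Q$ for some neighbourhood $V$ of $x$, by Lemma \ref{fibre}(ii). Since $V$ meets $U$, we get $a\in\fa$. Hence $\fa=\fa Q^x\subseteq\fa^2$, a contradiction. So $U$ is closed and (b) holds.
\end{proof}

\noindent\textbf{Remark}: In cases (a) and (c) the ideals of every $R[H_x]$ commute. By Theorem \ref{identities}, the factorization then takes the two-sided form $I=JQ=QJ$ found in \cite{R}.

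\section{Leavitt Path Algebras and Kumjian--Pask Algebras}

We now read off the consequences for graphs and higher-rank graphs. One observation will be used for both. If a bisection $B$ is a finite union of bisections $B_i$, and each $\Y(B_i)$ is a finite antichain, then so is $\Y(B)$. Indeed, if $Y\subseteq Y'$ belong to $\Y(B)$, then $Y$ meets some $s(B_i)$, and both sets belong to $\Y(B_i)$.

Let $E$ be an arbitrary graph. Its groupoid $G_E$ is Hausdorff and ample. Its units are the boundary paths, and it is covered by the bisections
\[
Z(\mu,\nu)=\{(\mu z,|\mu|-|\nu|,\nu z)\},
\]
where $\mu,\nu$ are finite paths ending at the same vertex and $z$ runs through the boundary paths starting there. One has $L_\Z(E)\cong A_\Z(G_E)$ (see \cite{Ri}), and so $L_R(E)=R\otimes_\Z L_\Z(E)\cong A_R(G_E)$. Recall that $E$ satisfies \textit{Condition (K)} if no vertex is the base of exactly one closed simple path.

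\begin{lemma}\label{graph}
The groupoid $G_E$ satisfies (C) and (F), and each $H_x$ is trivial or infinite cyclic. All the $H_x$ are trivial if and only if $E$ satisfies (K).
\end{lemma}

\begin{proof}
The middle coordinate is a continuous homomorphism $G_E\to\Z$ that is injective on isotropy groups. This gives (C) and the form of $H_x$.

If $\mu\neq\nu$, then $Z(\mu,\nu)$ fixes at most one point. For $\mu z=\nu z$ forces, say, $\mu=\nu\lambda$ with $\lambda$ closed, and then $z=\lambda^\infty$. So $\Y(B)$ has at most one member for any bisection $B\subseteq Z(\mu,\nu)$. Every bisection disjoint from the unit space is a finite union of such bisections, and (F) follows.

A point with non-trivial isotropy lies in the orbit of some $x=\lambda^\infty$, where $\lambda$ is a closed path based at a vertex $v$. Suppose $v$ is the base of only one closed simple path. Every point of $[x]$ visits $v$ infinitely often, so $x$ is the only point of $[x]$ starting at $v$. Thus $x$ is isolated in its orbit, and $H_x=G(x)\cong\Z$. Suppose instead that $v$ is the base of two closed simple paths $\alpha\neq\beta$. Then every neighbourhood of $x$ contains two distinct points $\lambda^n\alpha x$ and $\lambda^n\beta x$ of $[x]$. By the preceding paragraph, $H_x$ is trivial.
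\end{proof}

\begin{theorem}\label{lpa}
Let $E$ be an arbitrary graph and $R$ an arbitrary non-zero unital ring.

(i) $L_R(E)$ is arithmetical if and only if either $R$ satisfies (M), or $E$ satisfies (K) and $R$ is arithmetical.

(ii) $L_R(E)$ is a multiplication ring if and only if one of the following holds:

\quad(a) $E$ satisfies (K) and $R$ is fully idempotent;

\quad(b) $R$ is a multiplication ring and $L_K(E)$ is a direct sum of simple rings for some, equivalently every, field $K$;

\quad(c) $R$ is a finite product of simple rings.
\end{theorem}

\begin{proof}
Apply Theorems \ref{arith} and \ref{mult} together with Lemma \ref{graph}. It only remains to match the two cases labelled (b). Put $A=A_K(G_E)$. If the $H_x$ are trivial and all open invariant sets are closed, then $A$ is the direct sum of the ideals $A_Y$, where $Y$ runs through the orbit closures. These are simple, by Proposition \ref{control}(iii). Conversely, let $A$ be a direct sum of simple rings. Then $A$ is fully idempotent, so no $H_x$ is infinite cyclic, by Theorem \ref{identities}. If $U$ is open and invariant, then $A=A_U\oplus J$ for some ideal $J$. Hence $X\setminus U=\{x:1\in J_x\}$, which is open by Lemma \ref{fibre}(ii).
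\end{proof}

For commutative $R$, both (M) and full idempotence mean that $R$ is von Neumann regular (Lemma \ref{M}), and (c) means that $R$ is a finite product of fields.

Next let $\Lambda$ be a finitely aligned $k$-graph. By \cite{CP}, $\mathrm{KP}_\Z(\Lambda)\cong A_\Z(G_\Lambda)$, where $G_\Lambda$ is the boundary path groupoid. Hence $\mathrm{KP}_R(\Lambda)=R\otimes_\Z\mathrm{KP}_\Z(\Lambda)\cong A_R(G_\Lambda)$. This groupoid is Hausdorff and ample, and its degree homomorphism to $\Z^k$ is injective on isotropy groups. So Theorems \ref{arith} and \ref{mult} apply with no further hypothesis.

We make them explicit when $\Lambda$ is row-finite without sources. The units are then the infinite paths, and the bisections
\[
Z(\mu,\nu)=\{(\mu z,d(\mu)-d(\nu),\nu z):r(z)=s(\mu)\},\qquad s(\mu)=s(\nu),
\]
form a base of the topology. By a \textit{tail} we mean a set of vertices of the form
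\[
T_x=\{v:v\Lambda x(n)\neq\emptyset\text{ for some }n\in\mathbb{N}^k\},
\]
where $x$ is an infinite path. For a tail $T$, write $\mu\sim_T\nu$ if $s(\mu)=s(\nu)\in T$ and $\mu z=\nu z$ for every infinite path $z$ that has range $s(\mu)$ and all of its vertices in $T$. As in \cite{CKSS}, the \textit{periodicity group} of $T$ is
\[
\Per(T)=\{d(\mu)-d(\nu):\mu\sim_T\nu\}\subseteq\Z^k.
\]

\begin{theorem}\label{kp}
Let $\Lambda$ be a row-finite $k$-graph without sources. The groups $H_x$ of $G_\Lambda$ are isomorphic to the groups $\Per(T_x)$, and (F) is equivalent to the following condition:
\begin{itemize}
\item[(F$'$)] for all paths $\mu\neq\nu$, the tails $T$ with $\mu\sim_T\nu$ form a finite antichain.
\end{itemize}
In particular, $\mathrm{KP}_K(\Lambda)$ is arithmetical if and only if every $\Per(T)$ is cyclic. It is a multiplication ring if and only if, in addition, (F$'$) holds.
\end{theorem}

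\begin{proof}
The cylinder set of a path $\nu$ meets $[x]$ exactly when $s(\nu)\in T_x$. So $Y_x$ consists of the infinite paths with all vertices in $T_x$, and $T_x$ is the set of ranges of paths in $Y_x$. Thus $Y_x\mapsto T_x$ is an order isomorphism, and $\mu\sim_{T_x}\nu$ says precisely that $Y_x\in\Y(Z(\mu,\nu))$.

Every element of $H_x$ lies in some $Z(\mu,\nu)$ that is trivial on $Y_x$, so its degree is in $\Per(T_x)$. Conversely, if $\mu\sim_{T_x}\nu$, then $Z(\mu,\nu)$ contains an element of $H_y$ for some $y\in[x]$, and this is conjugate to an element of $H_x$. So the degree maps $H_x$ isomorphically onto $\Per(T_x)$.

The bisection $Z(\mu,\nu)$ is disjoint from the unit space exactly when $\mu\ne\nu$. The observation at the start of this section now shows that (F) and (F$'$) are equivalent. The last two assertions follow from Theorem \ref{arith}, Lemma \ref{impl} and Proposition \ref{field}, since a subgroup of $\Z^k$ of rank at most one is cyclic.
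\end{proof}

\section{Examples}

The first two examples illustrate Conditions (M) and (F). The last two show that, without Condition (C), each implication in the first assertion of Theorem \ref{arith} is false.

\begin{example}\rm
Let $R$ be the ring of upper triangular $n\times n$ matrices over $K$, with $n\geq2$. Its composition factors as a bimodule are one-dimensional and pairwise non-isomorphic, one for each matrix unit. So $R$ satisfies (M), and $L_R(E)$ is arithmetical for every $E$, although $R$ is not even semiprime.

On the other hand, let $R=\left(\begin{smallmatrix}\mathbb{H}&\mathbb{H}\\0&\mathbb{R}\end{smallmatrix}\right)$, where $\mathbb{H}$ denotes the real quaternions. This ring is arithmetical and satisfies (M1). Its radical is a chief factor with endomorphism ring isomorphic to $\mathbb{H}$, so (M2) fails. Hence $L_R(E)$ is arithmetical only when $E$ satisfies (K).
\end{example}

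\begin{example}\rm
Let $E$ have two vertices, two loops at each vertex, and one edge from the first vertex to the second. Then $E$ satisfies (K), and $R=L_K(E)$ is fully idempotent with exactly three ideals. It is not a product of simple rings. By Theorem \ref{lpa}, applied to the graph with one vertex and one loop, $R[t^{\pm1}]$ is arithmetical but is not a multiplication ring. This ring is the Kumjian--Pask algebra over $K$ of a finite $2$-graph, namely the product of the $1$-graphs given by $E$ and by a loop. So the two properties in \cite{R} already differ in rank two.
\end{example}

\begin{example}\rm
\textit{For each $k\geq2$ there is a Hausdorff ample groupoid $G$ with $H_x=\Z^k$ for all $x$, such that $A_\C(G)$ is a multiplication ring.}

Fix a prime $p$, and let $X=SL_k(\Z_p)$ over the $p$-adic integers. The subgroup $\Sigma=SL_k(\Z)$ is dense in $X$. Let $X_n$ be the kernel of reduction modulo $p^n$, and put $\Sigma_n=\Sigma\cap X_n$. Let $\Z^k\rtimes\Sigma$ act on $X$ through left translation by $\Sigma$, and let $G$ be the transformation groupoid. Then $G(x)=H_x=\Z^k$. The fibres of an ideal $I$ of $A=A_\C(G)$ are ideals of $P=\C[t_1^{\pm1},\dots,t_k^{\pm1}]$, and $I_{\sigma x}=\sigma(I_x)$ for $\sigma\in\Sigma$. Call an ideal of $P$ \textit{stable} if it is invariant under some $\Sigma_n$.

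Since $P$ is noetherian, Lemma \ref{fibre}(ii) gives, for each $x$, an $n$ such that $I_x\subseteq I_y$ for all $y\in X_nx$. It follows that $I_x$ is invariant under $\Sigma_n$. If $y\in X_nx$ and $z\in\Sigma_nx$ is close enough to $y$, then $I_y\subseteq I_z=I_x$. So $x\mapsto I_x$ is locally constant. As the orbit of $1$ is dense, $I$ is determined by the stable ideal $I_1$. Conversely, if $\fa$ is invariant under $\Sigma_n$, then $\alpha1_{X_n}\in\Ind_1(\fa)$ for all $\alpha\in\fa$, so $\fa$ is the fibre of $\Ind_1(\fa)$ at $1$. Thus $I\mapsto I_1$ is a product-preserving lattice isomorphism onto the stable ideals.

Let $\fa\neq0$ be invariant under $\Sigma_n$, and let $V\subsetneq(\C^\times)^k$ be its zero set. For $i\neq j$, the set $V$ is invariant under multiplying the coordinate $z_i$ by $z_j^{p^n}$. Suppose some $z\in V$ has a coordinate $z_j$ of infinite order. Taking Zariski closures, we see that $V$ contains every point whose $j$th coordinate is $z_j$. Repeating the argument with an index $i\neq j$, we see that $V$ contains every point whose $i$th coordinate has infinite order. This is impossible for a proper closed set. So $V$ consists of torsion points. It is therefore countable, and hence finite.

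Thus $\fa=\prod_{z\in V}\fq_z$, where $\fq_z$ contains a power $\fm_z^l$ of the maximal ideal at $z$. The stabilizer $\Sigma'$ of $z$ in $\Sigma_n$ preserves $\fq_z$. It has finite index in $\Sigma$, so it is Zariski dense in $SL_k(\C)$. In the coordinates $\log(t_i/z_i)$, it acts on
\[
P/\fm_z^l=\bigoplus_{j<l}\operatorname{Sym}^j(\C^k)
\]
through the standard representation. The summands are irreducible and have distinct dimensions. So $\fq_z/\fm_z^l$ is a sum of some of them, and the ideal $\fq_z$ is a power of $\fm_z$.

The non-zero stable ideals are therefore the products $\prod_z\fm_z^{e(z)}$, where $e\geq0$ is finitely supported and invariant under some $\Sigma_n$. If one of them is contained in another, the difference of the exponents defines a stable cofactor. Hence $A$ is a multiplication ring, although no $\C[H_x]$ is arithmetical.
\end{example}

\begin{example}\rm
\textit{There is a Hausdorff ample groupoid $G$ such that every $\C[H_x]$ is von Neumann regular, but $A_\C(G)$ is not arithmetical.}

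Let $p_1<p_2<\cdots$ be the primes greater than $3$, and let $X=\prod_i\mathbb{F}_{p_i}$. The subgroup $\Sigma=\langle2,3\rangle\cong\Z^2$ of $\mathbb{Q}^\times$ acts on $X$ by multiplication in every coordinate. For $m\geq0$, define commuting involutions $a_m,b_m$ of $\prod_{i>m}\mathbb{F}_{p_i}$ as follows. The map $a_m$ changes the sign of the first non-zero coordinate if its index is even, and $b_m$ does so if its index is odd. All other points are left unchanged. Both maps commute with $\Sigma$.

Let $N_m$ be the finite group of homeomorphisms $(w,z)\mapsto(\pi(w),v_w(z))$ of $X$, where $\pi$ is a permutation of $\prod_{i\leq m}\mathbb{F}_{p_i}$ and each $v_w\in\langle a_m,b_m\rangle$. Then $N_m\subseteq N_{m+1}$. The union $N$ is locally finite, is normalized by $\Sigma$, and has all of its orbits dense. Let $G$ be the transformation groupoid of $\Gamma=N\rtimes\Sigma$, and view $\C[\Gamma]$ as a subring of $A=A_\C(G)$.

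The group $H_y$ consists of the elements of $\Gamma$ that act as the identity near $y$. An element of $N$ changes only finitely many coordinates of any point. So an element of $\Gamma\setminus N$ can fix only sequences that are eventually zero, and these contain no non-empty open set. Hence $H_y\subseteq N$ is locally finite, and $\C[H_y]$ is von Neumann regular.

Now let $x=0$, $a=a_0$ and $b=b_0$. An element of $N$ fixing $x$ agrees near $x$ with an element of $\langle a,b\rangle$. It follows that
\[
G(x)/H_x\cong\langle a\rangle\times\langle b\rangle\times\Sigma\cong(\Z/2)^2\times\Z^2.
\]
For an ideal $\fa$ of $\C[\Sigma]$, let $\tilde\fa\subseteq\C[G(x)]$ be the preimage of the ideal $(1-a)(1-b)\fa$ of $\C[G(x)/H_x]$. The map $\fa\mapsto\tilde\fa$ is a lattice embedding. We show that $J=\Ind_x(\tilde\fa)$ has fibre $J_x=\tilde\fa$.

If $\eta\in\Gamma$ is the identity on a compact open set $V$, then $(\eta-1)1_V\in J$. Indeed, each non-zero element $((\eta-1)1_V)_{g,h}$ equals $(g^{-1}\eta g-1)g^{-1}h$, with $g^{-1}\eta g\in H_x$. In particular, $\eta-1\in J_x$ for all $\eta\in H_x$.

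Next let $f=(1-a)(1-b)\beta$ with $\beta\in\fa$, and let $g,h$ have source $x$. If $r(h)\ne x$, then $a$ or $b$ is the identity on a compact open neighbourhood $V$ of $r(h)$. So $f1_V\in J$, and $f_{g,h}=(f1_V)_{g,h}\in\tilde\fa$. If $r(h)=x$, then either $f_{g,h}=0$, or $g,h\in G(x)$ and $f_{g,h}=g^{-1}f_xh\in\tilde\fa$. Thus $f\in J$. The elements $\eta-1$ and $f_x$ generate $\tilde\fa$, so $J_x=\tilde\fa$.

By Lemma \ref{fibre}(iii), the fibres at $x$ form a homomorphic image of the ideal lattice of $A$. This image contains a copy of the ideal lattice of $\C[\Z^2]$, which is not distributive. Hence $A$ is not arithmetical.
\end{example}

\end{document}
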